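\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theoremb}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}
\numberwithin{equation}{section}

\def\ov{\overline}
\def\R{\mathbb R}\def\Z{\mathbb Z}\def\Q{\mathbb Q}\def\N{\mathbb N}
\def\cD{\mathcal D}\def\cM{\mathcal M}\def\cO{\mathcal O}\def\cU{\mathcal U}
\def\crH{\mathscr H}\def\gC{\mathfrak C}\def\gH{\mathfrak H}\def\gd{\mathfrak d}
\def\bC{\mathbf C}\def\bN{\mathbf N}\def\bF{\mathbf F}\def\bG{\mathbf G}\def\bD{\mathbf D}
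\def\tN{\widetilde N}\def\tc{\mathtt c}\def\tv{\mathtt v}\def\rc{\mathring{\tc}}
\def\reg{\mathrm{reg}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator*{\holim}{holim}

\title[Poincar\'e duality on homotopically stratified spaces]{Poincar\'e duality with cap products on homotopically stratified spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{55N33, 57P10, 57N80, 57P05}
\keywords{Intersection homology; cap product; Poincar\'e duality; homotopy link; homology manifold}

\begin{document}

\begin{abstract}
Chataur, Saralegi-Aranguren and Tanr\'e proved that a cap product identifies the blown-up cohomology with compact supports of an oriented paracompact pseudomanifold with its intersection homology, over any commutative ring. We extend this duality to Quinn's homotopically stratified spaces, for all perversities and all local coefficients on the regular part. No orientation and no conical or approximate tubular neighborhood is needed.

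For a space filtered by dimension, with dense regular part, the duality holds if and only if the regular part is a homology manifold. The singular strata are then automatically homology manifolds. We also determine exactly how much of Quinn's tameness condition the duality requires.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Goresky and MacPherson \cite{GM1,GM2} used intersection homology to restore Poincar\'e duality for pseudomanifolds over a field. Goresky and Siegel \cite{GS} extended it to $\Z$ under a condition on the torsion of the links, and Habegger and Saper \cite{HS} treated locally conelike spaces. Friedman and McClure \cite{FM} realized the duality over a field as a cap product. Chataur, Saralegi-Aranguren and Tanr\'e then removed all conditions on the ring. They proved in \cite[Theorem B]{CST} that, for an oriented paracompact $n$-dimensional pseudomanifold, the cap product with the fundamental class is an isomorphism
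$$\crH^k_{\ov p,c}(X;R)\xrightarrow{\ \cong\ }\gH^{\ov p}_{n-k}(X;R)$$
from blown-up cohomology with compact supports to tame intersection homology. The later Borel--Moore and sheaf-theoretic versions \cite{ST,CSTD} also concern pseudomanifolds.

Quinn's homotopically stratified spaces \cite{Q2} form a larger class, in which local cones are replaced by two homotopy conditions: a fibration condition and a tameness condition. They arise, for instance, as orbit spaces of finite group actions with locally flat fixed sets. The best duality theorem that we know for them is Friedman's \cite{Fr}. It is obtained by sheaf theory and not by a cap product. It requires all the strata to be manifolds, none of codimension one, the local homotopy links to be compactly dominated, and a torsion condition. It also requires local approximate tubular neighborhoods, which Hughes' theorem \cite{Hu2} provides under restrictions on the dimensions of the strata.

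We prove the duality by cap product without any of these hypotheses. Our homotopically stratified spaces are locally compact and finite dimensional, and their strata are only assumed to be ANRs (Definition~\ref{def:hs}).

\begin{maintheorem}
Let $X=X_n\supset\dots\supset X_0$ be a homotopically stratified space with dense regular part, such that the strata contained in $X_s\setminus X_{s-1}$ have covering dimension~$s$. The following properties are equivalent.
\begin{enumerate}[\rm (i)]
\item The regular part $X\setminus X_{n-1}$ is a homology manifold.
\item All the strata are homology manifolds.
\item There are a local system $\cO$ of infinite cyclic groups on the regular part and a fundamental class with coefficients in $\cO$, such that the cap product is an isomorphism
$$\cD\colon \crH^k_{\ov p,c}(U;\cM)\xrightarrow{\ \cong\ }\gH^{\ov p}_{n-k}(U;\cM\otimes\cO)$$
for every open set $U\subset X$, every perversity $\ov p$, and every local system $\cM$ on the regular part, of modules over any commutative ring.
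\end{enumerate}
\end{maintheorem}

The implication (ii)$\Rightarrow$(iii) follows from Theorem~\ref{thm:dual}, which allows homology manifolds over any ring. It contains \cite[Theorem B]{CST} and applies to all paracompact CS sets, orientable or not. It also gives the duality between complementary perversities without approximate tubular neighborhoods (Corollary~\ref{cor:pairing}). The implication (i)$\Rightarrow$(ii) is a stratified analogue of the theorem of Daverman and Husch \cite{DH} on the base of an approximate fibration from a manifold.

Theorem~\ref{thm:converse} goes further. Assuming only the fibration condition, it gives a necessary and sufficient condition for duality, in which tameness is replaced by a homological version. The fibration condition is void for isolated singularities. In general it cannot be omitted (Example~\ref{ex:F}), and we give no criterion in its absence. As in \cite{CST}, chains and cochains are built from filtered simplices.

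The main tool is an exact description of both complexes in terms of the links of the singular simplices of the lowest stratum (Proposition~\ref{prop:dec}). It replaces the cone formula; related filtrations are used in \cite{CST1}. The use of local homotopy links as models of deleted neighborhoods is due to Quinn \cite{Q1,Q2}. The plan of checking Deligne's axioms on singular chains of such spaces is Friedman's \cite{Fr}.

\medskip
Section~\ref{sec:back} contains the definitions and Section~\ref{sec:dec} the decomposition along a stratum. In Section~\ref{sec:del} we show that chains and cochains both satisfy Deligne's axioms (Theorem~\ref{thm:deligne}). Section~\ref{sec:dual} proves the duality (Theorem~\ref{thm:dual}). Section~\ref{sec:conv} characterizes the spaces which satisfy it (Theorem~\ref{thm:converse}) and completes the proof of the Main Theorem.

\medskip
Throughout, $R$ is a nonzero commutative ring with unit. The closed and open cones on $L$ are written $\tc L$ and $\rc L$, with apex $\tv$. Mapping spaces have the compact-open topology.

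\section{Background on intersection homology}\label{sec:back}

\subsection{Homotopically stratified spaces}

A \emph{filtered space} is a Hausdorff space with closed subsets $\emptyset=X_{-1}\subset X_0\subset\dots\subset X_n=X$. The points of $X^s=X_s\setminus X_{s-1}$ have \emph{level} $s$, and the components of $X^s$ are the \emph{strata} of level $s$. The \emph{regular part} is $X^{\reg}=X^n$; it may be empty. The other strata are \emph{singular}. A map or a homotopy is \emph{stratified} if it preserves levels.

For $s<n$, the \emph{homotopy link} $E_s(X)$ is the space of paths $\gamma\colon[0,1]\to X$ such that $\gamma(0)\in X^s$ and $\gamma(]0,1])\subset X^i$ for some $i>s$. We set $\pi(\gamma)=\gamma(0)$ and $e(\gamma)=\gamma(1)$, and we filter $E_s(X)$ so that $e$ is stratified.

\begin{definition}\label{def:hs}
Let $X$ be a locally compact metrizable filtered space of finite covering dimension, such that each $X^s$ is an ANR. We call $X$ \emph{fibrant} if it satisfies (F) for all $s<n$, and \emph{homotopically stratified} if it satisfies (F) and (T) for all $s<n$.
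\begin{itemize}
\item[(F)] The map $\pi\colon E_s(X)\to X^s$ has the homotopy lifting property for metrizable spaces, with lifts along which the level is constant.
\item[(T)] Each compact $K\subset X^s$ has an open neighborhood $O\subset X\setminus X_{s-1}$ and a homotopy $h\colon O\times[0,1]\to X$, fixing $O\cap X^s$, such that $h_1$ is the inclusion, $h_0(O)\subset X^s$, and $h_t$ is stratified for $t>0$.
\end{itemize}
\end{definition}

Quinn imposes the fibration and forward tameness conditions on the subspaces $X^s\cup X^i$. For metric spaces with finitely many levels, these pairwise conditions imply (F) and (T), by \cite[\S3]{Q2} and \cite[\S6]{Hu1}. We use this fact only to know that the manifold stratified spaces of \cite{Q2,Fr} are covered. For CS sets, and so for pseudomanifolds, here is a direct verification. Recall that the strata of a CS set are manifolds and that a point of level $s$ has a chart $\R^s\times\rc L$, with $L$ a compact filtered space.

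\begin{proposition}\label{prop:CS}
A paracompact CS set is homotopically stratified.
\end{proposition}

\begin{proof}
Such a space is locally compact and metrizable \cite[Proposition 1.11]{CST3}, and it is finite dimensional by the sum theorem. Take a chart centered at $x\in X^s$. Choose a continuous function $\chi\colon\R^s\times\rc L\to[0,1]$ with compact support, equal to $1$ near $x$ and $1$-Lipschitz in the first variable.

For $|b|<1$, the formula $\theta_b(u,z)=(u+\chi(u,z)b,z)$ extends by the identity to a stratified homeomorphism of $X$. The map $(b,\gamma)\mapsto\theta_b\circ\gamma$, with $\gamma\in\pi^{-1}(x)$, trivializes $\pi$ near $x$ and preserves levels. The covering homotopy theorem for bundles over a paracompact base gives (F).

Let $g_t$ multiply the cone coordinate by $1-(1-t)\chi$, and extend it by the identity. It fixes $X^s$, it is stratified for $t>0$, and $g_0$ sends a neighborhood of $x$ into $X^s$. Cover $K$ by finitely many such neighborhoods. The composite of the corresponding maps $g_t$ satisfies (T) near $K$.
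\end{proof}

\begin{definition}
A locally compact finite dimensional ANR $S$ is an \emph{$R$-homology $d$-manifold} if $H_k(S,S\setminus x;R)=0$ for all $x$ and all $k\neq d$, and if the modules $o_x=H_d(S,S\setminus x;R)$ form a locally constant sheaf of invertible $R$-modules.
\end{definition}

For $R=\Z$ we speak of a homology manifold. This is the usual notion, since local constancy is then automatic \cite{Bre}, and $d$ is the covering dimension. A homology manifold is an $R$-homology manifold for every $R$.

\subsection{Perversities and coefficients}

A \emph{perversity} is a map $\ov p$ from the set of singular strata to $\Z\cup\{\pm\infty\}$. Its complementary perversity takes the value $D\ov p=n-s-2-\ov p$ on a stratum of level $s$. A \emph{coefficient system} $\cM$ is a local system of $R$-modules on $X^{\reg}$. Both are pulled back along stratified maps without change of notation, and $\cM$ is often omitted.

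\subsection{Intersection homology}

A \emph{filtered simplex} is a continuous map $\rho\colon\Delta=\Delta_0*\dots*\Delta_n\to X$ with $\rho^{-1}(X_i)=\Delta_0*\dots*\Delta_i$ for all $i$. Its vertices are ordered compatibly with the join. If $\Delta_i\ne\emptyset$, let $S_i$ be the stratum containing $\rho(\Delta_i)$. The simplex is \emph{regular} if $\Delta_n\neq\emptyset$. Then $\rho^{-1}(X^{\reg})$ is convex, and we write $\cM_\rho$ for the module of sections of $\rho^*\cM$ over it.

The sum $\bigoplus_\rho\cM_\rho$ over regular simplices is a complex. Its boundary $\gd$ is the usual one with the non-regular faces deleted. A regular simplex is \emph{allowable} if
\begin{equation}\label{eq:allow}
\dim(\Delta_{i+1}*\dots*\Delta_n)>D\ov p(S_i)\quad\text{for all } i<n \text{ with }\Delta_i\neq\emptyset .
\end{equation}
The chains $\xi$ such that $\xi$ and $\gd\xi$ involve only allowable simplices form the complex $\gC_*^{\ov p}(X;\cM)$. Its homology $\gH_*^{\ov p}(X;\cM)$ is the \emph{tame intersection homology}.

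\subsection{Blown-up cochains and cap product}

A \emph{cell} is a pair $(\rho,\varepsilon)$, where $\rho$ is a regular simplex and $\varepsilon\in\{0,1\}^{\{0,\dots,n-1\}}$ satisfies $\varepsilon_i=1$ when $\Delta_i=\emptyset$. It stands for the product
$$(\Delta_0,\varepsilon_0)\times\dots\times(\Delta_{n-1},\varepsilon_{n-1})\times\Delta_n,\qquad (\Delta_i,0)=\Delta_i,\quad(\Delta_i,1)=\tc\Delta_i,$$
where $\tc\emptyset$ is a point and the apex is the last vertex. Each face of this product is a cell of a regular face of $\rho$. A \emph{blown-up cochain} assigns an element of $\cM_\rho$ to each cell $(\rho,\varepsilon)$, and $\delta$ is the cellular coboundary.

A cell is \emph{forbidden} if, for some $i<n$, we have $\varepsilon_i=0$ and the factors of index $>i$ have total dimension $>\ov p(S_i)$. A cochain is \emph{allowable} if it vanishes on the forbidden cells. The cochains $\omega$ with $\omega$ and $\delta\omega$ allowable form the complex $\tN^*_{\ov p}(X;\cM)$, of cohomology $\crH^*_{\ov p}(X;\cM)$. Let $\tN^*_{\ov p}(X,U)$ be the kernel of the restriction to $U$. The cohomology of the union of the $\tN^*_{\ov p}(X,X\setminus K)$, for $K$ compact, is $\crH^*_{\ov p,c}(X;\cM)$. For $\cM=R$ these are the definitions of \cite[\S1.3 and \S2.1]{CST}, written cell by cell.

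The cap product of \cite[\S2.2]{CST} and \cite[\S6]{CST5} is defined on each simplex. One applies the Alexander--Whitney formula to each factor of $\tc\Delta_0\times\dots\times\tc\Delta_{n-1}\times\Delta_n$, evaluates $\omega$ on the product of the front faces, and replaces the product $\tc G_0\times\dots\times\tc G_{n-1}\times G_n$ of the back faces by the face $G_0*\dots*G_n$ of $\Delta$. The formula
\begin{equation}\label{eq:leibniz}
\gd(\omega\cap\xi)=\delta\omega\cap\xi+(-1)^{|\omega|}\omega\cap\gd\xi
\end{equation}
proved there is an identity on each simplex, so it holds with local coefficients.

If $G_i\neq\emptyset$, the front cell has $\varepsilon_i=0$. For a nonzero term with $\omega$ allowable, this gives $\dim(G_{i+1}*\dots*G_n)\geq\dim(\Delta_{i+1}*\dots*\Delta_n)-\ov p(S_i)$. For any coefficient system $\cO$, we therefore obtain
$$\cap\colon\tN^k_{\ov p}(X;\cM)\otimes\gC^{\ov 0}_m(X;\cO)\to\gC^{\ov p}_{m-k}(X;\cM\otimes\cO).$$

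\section{Decomposition along a stratum}\label{sec:dec}

In this section, $X$ is any metrizable filtered space.

\subsection{Stratified homotopies}

\begin{lemma}\label{lem:homotopy}
Let $H$ be a stratified homotopy between $f,g\colon Z\to X$, and use it to identify $f^*\cM$ with $g^*\cM$. Then $f$ and $g$ induce homotopic maps on $\gC^{\ov p}_*$ and on $\tN^*_{\ov p}$. Hence stratified homotopy equivalences induce quasi-isomorphisms.
\end{lemma}

\begin{proof}
For a filtered simplex $\rho\colon[a_0,\dots,a_m]\to Z$, let $H_j\rho$ be the restriction of $H\circ(\rho\times\mathrm{id})$ to
\begin{equation}\label{eq:prism}
[(a_0,0),\dots,(a_j,0),(a_j,1),\dots,(a_m,1)].
\end{equation}
It is filtered like $\rho$, with the vertex $a_j$ doubled. Doubling a vertex sends allowable simplices to allowable simplices and forbidden cells to forbidden cells. So the prism operator $P=\sum(-1)^jH_j$ preserves allowable chains. By $\gd P+P\gd=g_*-f_*$, it preserves $\gC_*^{\ov p}$.

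For cochains we move one level at a time. Let $f_i\rho$ be the restriction of $H\circ(\rho\times\mathrm{id})$ to the simplex spanned by the $(a_l,0)$ with $a_l$ of level $<i$ and the $(a_l,1)$ with $a_l$ of level $\ge i$. Each $f_i$ commutes with faces, $f_0=g$ and $f_{n+1}=f$. The prism operator of $\Delta_i$ extends to a chain homotopy on $\tc\Delta_i$ by $\tc F\mapsto\tc PF$ and $\tv\mapsto0$. Its tensor product with the identity of the other factors is a cellular homotopy between $f_{i+1}$ and $f_i$, of the form
$$(\rho,\varepsilon)\mapsto\sum_{a_j\in\Delta_i}\pm(H_j\rho,\varepsilon).$$
Its transpose preserves allowable cochains, and hence $\tN^*_{\ov p}$ by the homotopy formula.
\end{proof}

\subsection{The link of a simplex}

\emph{Whenever a level $s<n$ is fixed, we replace $X$ by $X\setminus X_{s-1}$ and write $S=X^s$, $Y=X\setminus S$, $E=E_s$, and $i\colon S\to X$ for the closed inclusion.}

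The \emph{link} $J_\sigma=J_\sigma(X)$ of a singular simplex $\sigma\colon\Delta^a\to S$ is the space of maps $\tc\Delta^a\to X$ which extend $\sigma$ and send $\tc\Delta^a\setminus\Delta^a$ into a single level of $Y$. It is metrizable. Its filtration, perversity and coefficients are pulled back by the evaluation $e\colon J_\sigma\to Y$ at the apex. For a point $x\in S$, the space $J_x=\pi^{-1}(x)$ is Quinn's local homotopy link.

\begin{lemma}\label{lem:link}
Let $U\subset X$ be open and let $\sigma$ be a simplex of $U\cap S$.
\begin{enumerate}[\rm (a)]
\item The open inclusion $J_\sigma(U)\subset J_\sigma(X)$ is a stratified homotopy equivalence.
\item There is a stratified deformation of $\pi^{-1}(U\cap S)$ into $E(U)$ which preserves $\pi$ and keeps $E(U)$ inside itself.
\item If {\rm (F)} holds, the restriction $J_\sigma(U)\to J_{\sigma'}(U)$ to any face $\sigma'$ is a stratified homotopy equivalence.
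\end{enumerate}
\end{lemma}

\begin{proof}
Fix a vertex $v$ of $\Delta^a$.

(a) For $0<\lambda\le1$, let $r_\lambda$ be the affine self-map of $\tc\Delta^a$ which fixes the base and sends $\tv$ to $(1-\lambda)v+\lambda\tv$. For $f\in J_\sigma(X)$, the supremum of the $\lambda$ with $f\circ r_\lambda\in J_\sigma(U)$ is a positive lower semicontinuous function of $f$. Choose a smaller positive continuous function $\lambda(f)$. Letting $\lambda$ decrease from $1$ to $\lambda(f)$ deforms $J_\sigma(X)$ into $J_\sigma(U)$ and keeps $J_\sigma(U)$ inside itself.

(b) The same argument applies, with $\gamma(t)$ replaced by $\gamma(\lambda t)$.

(c) By (a), we may take $U=X$, and it suffices to treat $\sigma'=x=\sigma(v)$. Let $M$ be the space of lifts $m\colon\Delta^a\to E(X)$ of $\sigma$ with values in a single level. Consider the collapse $\Delta^a\times[0,1]\to\tc\Delta^a$, and the affine map in the other direction which fixes the base and sends $\tv$ to $(v,1)$. The straight-line homotopies from their composites to the identities fix the base and preserve its complement. So $J_\sigma\to M$ is a stratified homotopy equivalence, and it remains to study the evaluation $\mathrm{ev}\colon M\to J_x$ at $v$.

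By (F) there is a continuous lifting function which preserves levels. Write $\gamma\cdot\alpha$ for the end of the lift, starting at $\gamma$, of a path $\alpha$ of $S$. Write $\sigma[y,z]$ for the image by $\sigma$ of the segment from $y$ to $z$. With $z_u=(1-u)v+uz$, define
$$\psi(\gamma)(z)=\gamma\cdot\sigma[v,z],\qquad \Phi_u(m)(z)=m(z_u)\cdot\sigma[z_u,z].$$
Then $\Phi_0=\psi\circ\mathrm{ev}$. The maps $\Phi_1$ and $\mathrm{ev}\circ\psi$ are transports along constant paths, so the lifting function joins them to the identities.
\end{proof}

\subsection{The decomposition}

Set $A(\sigma)=\gC_*^{\ov p}(J_\sigma;\cM)$ and $B(\sigma)=\tN^*_{\ov p}(J_\sigma;\cM)$. These complexes do not depend on the values of $\ov p$ on $S$. Let $p$ and $q=n-s-2-p$ be the values of $\ov p$ and $D\ov p$ on the stratum containing $\sigma$.

The subcomplex $\tau_{>q}A$ consists of the elements of degree $>q+1$ and the cycles of degree $q+1$, and we put $\tau_{\le q}A=A/\tau_{>q}A$. The subcomplex $\tau^{\le p}B$ consists of the elements of degree $<p$ and the cocycles of degree $p$. For $V\subset S$, we denote by $C_*(V;A)$ and $C^*(V;B)$ the total complexes of the first quadrant double complexes $\bigoplus_\sigma A(\sigma)$ and $\prod_\sigma B(\sigma)$, where $\sigma$ runs over the singular simplices of $V$. The same notation applies to the truncations.

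\begin{proposition}\label{prop:dec}
There are isomorphisms, natural for open inclusions,
\begin{align}
\gC_*^{\ov p}(X)&\cong\Cone\big(C_*(S;\tau_{>q}A)\to\gC_*^{\ov p}(Y)\big),\label{eq:decC}\\
\tN^*_{\ov p}(X)&\cong\Cone\big(\tN^*_{\ov p}(Y)\oplus C^*(S;\tau^{\le p}B)\to C^*(S;B)\big)[-1].\label{eq:decN}
\end{align}
The maps are induced by the evaluations $e\colon J_x\to Y$ and by the inclusion $\tau^{\le p}B\subset B$.
\end{proposition}

\begin{proof}
The join $\Delta^a*\Delta'$ is the quotient of $\tc\Delta^a\times\Delta'$ obtained by projecting $\Delta^a\times\Delta'$ onto $\Delta^a$. So a regular simplex of $X$ either lies in $Y$, or can be written uniquely as $\sigma*\rho$, with $\sigma$ a simplex of $S$ and $\rho$ a regular simplex of $J_\sigma$. Its regular faces are the $\partial_j\sigma*\rho$, read as $e\circ\rho$ if $\dim\sigma=0$, and the $\sigma*\partial_j\rho$ with $\partial_j\rho$ regular.

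$\bullet$ \emph{Chains.} By \eqref{eq:allow}, $\sigma*\rho$ is allowable if and only if $\rho$ is allowable and $\dim\rho>q$. Let $\xi=\xi'+\sum_\sigma\sigma*\xi_\sigma$ be allowable, with $\xi'$ in $Y$. The terms of $\gd\xi$ coming from the faces of the $\sigma$ are allowable. Hence $\gd\xi$ is allowable if and only if $\gd\xi'$ is allowable and each $\gd\xi_\sigma$ is either zero or allowable of degree $>q$. This means that $\xi'\in\gC^{\ov p}_*(Y)$ and $\xi_\sigma\in\tau_{>q}A(\sigma)$. The boundary is that of the cone.

$\bullet$ \emph{Cochains.} The cells of $X$ are those of $Y$ and the products $(\sigma,0)\times c$ and $(\sigma,1)\times c$, where $c$ is a cell of $J_\sigma$. A cochain is thus a triple $\omega=(\omega',(\alpha_\sigma),(\beta_\sigma))$. The boundary of $(\sigma,1)$ consists of $(\sigma,0)$ and the $(\partial_j\sigma,1)$, the latter being the apex if $\dim\sigma=0$. So the coboundary is that of the shifted cone, up to the signs of the components.

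The cell $(\sigma,1)\times c$ is forbidden if and only if $c$ is. The cell $(\sigma,0)\times c$ is forbidden if and only if $c$ is forbidden or $\dim c>p$. Suppose that $\omega$ is allowable. When $\delta\omega$ is evaluated on a forbidden cell of one of these two types, the terms coming from the boundary of the first factor vanish. Hence $\delta\omega$ is allowable if and only if $\omega'\in\tN^*_{\ov p}(Y)$, $\alpha_\sigma\in\tau^{\le p}B(\sigma)$ and $\beta_\sigma\in B(\sigma)$.
\end{proof}

\begin{corollary}\label{cor:onto}
\begin{enumerate}[\rm (a)]
\item The complex $\tN^*_{\ov p}(X,Y)$ is quasi-isomorphic to $C^*(S;B/\tau^{\le p}B)[-1]$.
\item The restriction $\crH^k_{\ov p}(X)\to H^k(X^{\reg})$ is bijective if $\ov p\geq k$ on all singular strata.
\item For every open $U\subset X$, the restriction $\tN^*_{\ov p}(X)\to\tN^*_{\ov p}(U)$ is onto.
\end{enumerate}
\end{corollary}

\begin{proof}
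Assertion (a) follows from \eqref{eq:decN}. If $p\ge k$ on $S$, the complex in (a) has no cohomology in degrees $\le k+1$. Removing the levels one by one gives (b).

We prove (c), for all metrizable filtered spaces, by decreasing induction on the lowest level. Without singular strata, we are dealing with ordinary cochains. By induction, $\tN^*_{\ov p}(Y)\to\tN^*_{\ov p}(U\cap Y)$ is onto, and so is $\tN^*_{\ov p}(J_\sigma(X))\to\tN^*_{\ov p}(J_\sigma(U))$ for $\sigma$ in $U$. The latter is a quasi-isomorphism by Lemmas~\ref{lem:homotopy} and~\ref{lem:link}(a). It is therefore onto on cocycles, and remains onto after truncation. We conclude by \eqref{eq:decN}.
\end{proof}

\section{Deligne's axioms. Theorem \ref{thm:deligne}}\label{sec:del}

In this section, $X$ is fibrant.

\subsection{Sheaves of chains and cochains}

Consider a functor from the open subsets of a space to complexes of $R$-modules. If it is contravariant, we call it a \emph{homotopy sheaf} when, for every open cover of every open set, the map to the total \v Cech complex is a quasi-isomorphism. \emph{Homotopy cosheaves} are defined dually, with sums in place of products. Both notions are stable under quasi-isomorphisms and cones. We write $\bD(Z)$ for the derived $\infty$-category of sheaves of $R$-modules on $Z$.

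\begin{theoremb}[Lurie]\label{thm:lurie}
Let $Z$ be locally compact, metrizable and finite dimensional. The functors $\bF\mapsto R\Gamma(-;\bF)$ and $\bF\mapsto R\Gamma_c(-;\bF)$ are equivalences from $\bD(Z)$ onto the $\infty$-categories of homotopy sheaves and of homotopy cosheaves, respectively.
\end{theoremb}

The first equivalence is \cite[Corollary 2.1.2.3]{SAG}, since sheaves on $Z$ are hypercomplete \cite[7.2.1.12 and 7.2.3.6]{HTT}. The second is then \cite[Theorem 5.5.5.1]{HA}.

Fix a level $s$. By Lemmas~\ref{lem:homotopy} and~\ref{lem:link}(c), the face operators act by quasi-isomorphisms on $A$, on $B$ and on their truncations. By Lemma~\ref{lem:link}(a), computing these systems in an open subset of $X$ changes them only by a natural quasi-isomorphism. Let $\omega_S\in\bD(S)$ be defined by $R\Gamma_c(V;\omega_S)=C_{-*}(V;R)$. Its stalk at $x$ is $\omega_x=C_{-*}(S,S\setminus x;R)$.

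\begin{lemma}\label{lem:system}
Let $G$ be $A$ or one of its truncations, and $G'$ be $B$ or one of its truncations.
\begin{enumerate}[\rm (a)]
\item The functor $V\mapsto C_*(V;G)$ is a homotopy cosheaf on $S$. Near $x$, the associated object of $\bD(S)$ is $\omega_S\otimes^L G(x)$.
\item The functor $V\mapsto C^*(V;G')$ is a homotopy sheaf with locally constant cohomology. Restriction to $x$ identifies its stalk with $G'(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The \v Cech complex of a cover of $V$ is a resolution of the subcomplex of $C_*(V;G)$ spanned by the small simplices. The homology of $G$ forms local systems on $S$, and there is a first quadrant spectral sequence $H_a(V;H_b(G))\Rightarrow H_{a+b}(V;G)$. By the small simplices theorem for local systems, this subcomplex is quasi-isomorphic to $C_*(V;G)$. The argument for $G'$ is dual.

The complex $C_*(V;G)$ is the homotopy colimit of $G$ over the category of singular simplices of $V$, whose nerve has the weak homotopy type of $V$. Since $G$ inverts all arrows, it factors through this homotopy type. So $G$ is equivalent to the constant functor $G(x)$ on a neighborhood of $x$ which is contractible in $S$. On its open subsets we get, naturally, $C_*(V;G)\simeq C_*(V;R)\otimes G(x)$. Similarly, $C^*(V;G')\simeq\Hom(C_*(V;R),G'(x))$. The remaining assertions follow, because $S$ is locally contractible.
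\end{proof}

On the regular part, our complexes are those of singular chains and cochains. Proposition~\ref{prop:dec}, Lemma~\ref{lem:system} and a decreasing induction on $s$ show that $\tN^*_{\ov p}(-;\cM)$ is a homotopy sheaf on $X$ and that $\gC_*^{\ov p}(-;\cM)$ is a homotopy cosheaf. We define $\bN=\bN_{\ov p}(\cM)$ and $\bC=\bC^{\ov p}(\cM)$ in $\bD(X)$ by
$$R\Gamma(U;\bN)=\tN^*_{\ov p}(U;\cM),\qquad R\Gamma_c(U;\bC)=\gC^{\ov p}_{n-*}(U;\cM).$$
Corollary~\ref{cor:onto}(c) and the exact sequence of a closed subset give, for $U$ open and $K$ compact,
$$H^k_c(U;\bN)=\crH^k_{\ov p,c}(U;\cM),\qquad H^k(K;\bC)=\gH^{\ov p}_{n-k}(X,X\setminus K;\cM).$$
By Corollary~\ref{cor:onto}(a) and \eqref{eq:decC}, we have, near $x\in S$,
\begin{equation}\label{eq:free}
i^!\bN\in\bD^{\geq p+2},\qquad i^*\bC\simeq\omega_S\otimes^L\tau_{>q}A(x)\,[1-n].
\end{equation}
Here a chain complex is placed in cohomological degrees by changing the sign of its grading.

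\subsection{Homological tameness}

\begin{definition}\label{def:tame}
A fibrant space is \emph{$R$-forward tame} if the following hold for every $s<n$, every $\ov p$ and every $\cM$.
\begin{itemize}
\item[(T1)] If $\ov p=-\infty$ on $X^s$, then $\varinjlim_{U\ni x}\crH^*_{\ov p}(U;\cM)=0$ for each $x\in X^s$.
\item[(T2)] If $\ov p=+\infty$ on $X^s$, then $\holim_{U\supset K}\gC_*^{\ov p}(U;\cM)$ is acyclic for each compact $K\subset X^s$.
\end{itemize}
\end{definition}

Condition (T1) says that $i^*\bN=0$. Condition (T2) says that $i^!\bC=0$. Indeed, interleaving open and compact neighborhoods of $K$ identifies the homotopy limit with $R\Gamma_K(X;\bC)=R\Gamma_K(S;i^!\bC)$, and $R\Gamma_c(V;i^!\bC)$ is the direct limit of these complexes over $K\subset V$.

\begin{proposition}\label{prop:tame}
A homotopically stratified space is $R$-forward tame for every $R$.
\end{proposition}

\begin{proof}
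$\bullet$ \emph{Condition} (T2). Let $U$ be a neighborhood of $K$ and take $h$ as in (T). There is a smaller neighborhood $U'$ with $h(U'\times[0,1])\subset U$. Let $\rho$ be a filtered simplex of $U'$. The restriction of $h\circ(\rho\times\mathrm{id})$ to \eqref{eq:prism} is filtered: its first $j+1$ vertices have level $s$, and the others keep their levels. It is regular if and only if $\rho$ is. If it has a vertex of level $l>s$, its part of level $>l$ is that of $\rho$. As there is no condition at level $s$, it is allowable when $\rho$ is.

Since $h_0\circ\rho$ is not regular, the prism operator is a null-homotopy of the inclusion $\gC^{\ov p}_*(U')\to\gC^{\ov p}_*(U)$. So a cofinal sequence of neighborhoods of $K$ has null transition maps in homology, and the homotopy limit is acyclic.

$\bullet$ \emph{Condition} (T1). By \eqref{eq:decN} and Lemma~\ref{lem:system}(b), we must show that
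\begin{equation}\label{eq:estar}
e^*\colon\varinjlim_{U\ni x}\crH^*_{\ov p}(U\setminus S)\to\crH^*_{\ov p}(J_x)
\end{equation}
is bijective. Let $U$ be a neighborhood of $x$. As $S$ is an ANR, there is a smaller neighborhood $U_1$ such that $U_1\cap S$ contracts to $x$ in $U\cap S$, keeping $x$ fixed. By (F), this contraction lifts to a stratified homotopy $k_t\colon\pi^{-1}(U_1\cap S)\to\pi^{-1}(U\cap S)$. The map $k_0$ is the inclusion, $k_1$ has values in $J_x$, and $k_t(J_x)\subset J_x$.

Take $h$ as in (T) for $K=\{x\}$, and a neighborhood $U'$ of $x$ with $h(U'\times[0,1])\subset U_1$. Define $\eta\colon U'\setminus S\to E(U_1)$ by $\eta(y)=h(y,-)$. With $r$ the end of the deformation of Lemma~\ref{lem:link}(b), set
$$\varphi=r\circ k_1\circ\eta\colon U'\setminus S\to J_x(U).$$
There are stratified homotopies $e\varphi\simeq er\eta\simeq e\eta$ in $U\setminus S$, and $e\eta$ is the inclusion. They identify $\varphi^*e^*\cM$ with $\cM$. They also show that a class on $U\setminus S$ killed by $e^*$ vanishes on $U'\setminus S$. So \eqref{eq:estar} is injective.

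For $\gamma\in J_x(U')$, the two families of paths
$$t\mapsto h(\gamma(1-u+ut),t),\qquad t\mapsto h(\gamma(t),1-u+ut),\qquad u\in[0,1],$$
join $\eta e(\gamma)$ and $\gamma$, respectively, to $t\mapsto h(\gamma(t),t)$ within one level of $E(U_1)$. Hence $\varphi e\simeq rk_1\simeq r$ as maps $J_x(U')\to J_x(U)$, and $r$ is homotopic to the inclusion. By Lemma~\ref{lem:link}(a), $\varphi e$ is a stratified homotopy equivalence. So $e^*\colon\crH^*_{\ov p}(U'\setminus S)\to\crH^*_{\ov p}(J_x(U'))$ is onto.
\end{proof}

Suppose that $X$ is $R$-forward tame. Let $\ov p^{\,\pm}$ be obtained from $\ov p$ by taking the value $\pm\infty$ on $S$. Proposition~\ref{prop:dec} gives natural distinguished triangles
\begin{gather}
\tN^*_{\ov p^{\,-}}(U)\to\tN^*_{\ov p}(U)\to C^*(U\cap S;\tau^{\le p}B),\notag\\
C_*(U\cap S;\tau_{\le q}A)\to\gC_*^{\ov p}(U)\to\gC_*^{\ov p^{\,+}}(U).\label{eq:tri}
\end{gather}
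We apply $i^*$ to the first and $i^!$ to the second. By Lemma~\ref{lem:system}, $i^*\bN$ has locally constant cohomology, and
\begin{equation}\label{eq:tame}
\bN_x\simeq\tau^{\le p}B(x),\qquad i^!\bC\simeq\omega_S\otimes^L\tau_{\le q}A(x)\,[-n]\quad\text{near }x.
\end{equation}

\subsection{The axioms}

An object $\bF$ of $\bD(X)$ satisfies the \emph{support condition} if $i^*\bF\in\bD^{\le p}$ for the inclusion $i$ of each singular stratum, $p$ being the value of $\ov p$ on it. It satisfies the \emph{cosupport condition} if $i^!\bF\in\bD^{\geq p+2}$ for each of them. We set $\bD^{\le-\infty}=\bD^{\ge+\infty}=0$. These are Deligne's axioms \cite{GM2,Fr2}, and the next lemma is their usual uniqueness property.

\begin{lemma}\label{lem:unique}
If $\bF$ satisfies the support condition and $\bG$ the cosupport condition, then the restriction $\Hom(\bF,\bG)\to\Hom(\bF|_{X^{\reg}},\bG|_{X^{\reg}})$ is bijective. If both satisfy both conditions, a morphism which is invertible on $X^{\reg}$ is invertible.
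\end{lemma}

\begin{proof}
Add one level at a time. In the exact sequence
$$\Hom(i^*\bF,i^!\bG)\to\Hom(\bF,\bG)\to\Hom(\bF|_Y,\bG|_Y)\to\Hom(i^*\bF,i^!\bG[1]),$$
the outer terms vanish for degree reasons. For the second assertion, extend the inverse.
\end{proof}

\begin{theorem}\label{thm:deligne}
Let $X$ be fibrant and $R$-forward tame. Suppose that each singular stratum on which $\ov p$ is finite is an $R$-homology manifold of dimension equal to its level. Then, for every $\cM$, both $\bN_{\ov p}(\cM)$ and $\bC^{\ov p}(\cM)$ satisfy the support and cosupport conditions.
\end{theorem}

\begin{proof}
For $\bN$, this is contained in \eqref{eq:free} and \eqref{eq:tame}. The same formulas settle the case of $\bC$ when $p$ is infinite. When $p$ is finite, $\omega_x\simeq o_x[s]$ with $o_x$ invertible, and they give
$$H^k(i^*\bC)_x=o_x\otimes H_{n-1-s-k}(\tau_{>q}A(x)),\qquad H^k(i^!\bC)_x=o_x\otimes H_{n-s-k}(\tau_{\le q}A(x)).$$
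Since $p+q=n-s-2$, the first group vanishes for $k>p$ and the second for $k<p+2$.
\end{proof}

\section{Poincar\'e duality. Theorem \ref{thm:dual}}\label{sec:dual}

\subsection{The duality map}

Let $X$ be fibrant and let $\cO$ be a coefficient system of invertible $R$-modules. A \emph{compatible family} $\Gamma$ consists of classes $\Gamma_K\in\gH_n^{\ov0}(X,X\setminus K;\cO)$, for $K$ compact, such that $\Gamma_L$ restricts to $\Gamma_K$ when $K\subset L$. If $K\subset U$, excision allows us to represent $\Gamma_K$ by a relative cycle $\gamma$ in $U$. By \eqref{eq:leibniz}, the formula $[\omega]\mapsto[\omega\cap\gamma]$, for cocycles $\omega\in\tN^k_{\ov p}(U,U\setminus K)$, defines
$$\cD_U\colon\crH^k_{\ov p,c}(U;\cM)\to\gH^{\ov p}_{n-k}(U;\cM\otimes\cO).$$

\begin{definition}
The space $X$ \emph{satisfies Poincar\'e duality over $R$} if there is a pair $(\cO,\Gamma)$ such that $\cD_U$ is an isomorphism for all $U$, $\ov p$, $\cM$ and $k$.
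\end{definition}

\begin{proposition}\label{prop:sheafmap}
Let $(\cO,\Gamma)$ be given and let $W\subset X$ be open and relatively compact. There is a morphism $\bN_{\ov p}(\cM)|_W\to\bC^{\ov p}(\cM\otimes\cO)|_W$ which induces $\cD_U$ for every open $U\subset W$.
\end{proposition}

\begin{proof}
Fix a metric on $X$. Let $\cU_m$ be the cover by all open sets of diameter $<1/m$. Call a chain \emph{$m$-small} if it belongs to $\sum_{V\in\cU_m}\gC^{\ov0}_*(V;\cO)$. The relative \v Cech complexes of the covers $\cU_m$ form a decreasing sequence, and each maps quasi-isomorphically to $\gC_*^{\ov0}(X,X\setminus\ov W;\cO)$. Choose in each of them a cycle representing $\Gamma_{\ov W}$, and in the $m$-th a homology between the $m$-th cycle and the next. Their images are $m$-small chains $\gamma_m$ and $\zeta_m$ such that $\gamma_m$ represents $\Gamma_{\ov W}$ and
$$\gd\zeta_m\equiv\gamma_{m+1}-\gamma_m\mod\gC_*^{\ov0}(X\setminus\ov W;\cO).$$

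For $U\subset W$ open, put $K_m(U)=\{y\mid d(y,X\setminus U)\geq1/m\}$. These sets increase with $m$ and with $U$, and they are cofinal among the compact subsets of $U$. Let $T(U)$ be the mapping telescope of the complexes $N_m(U)=\tN^*_{\ov p}(X,X\setminus K_m(U);\cM)$. By Corollary~\ref{cor:onto}(c), $T(U)\simeq R\Gamma_c(U;\bN)$ naturally in $U$.

A member of $\cU_m$ which meets $K_m(U)$ lies in $U$. So, by \eqref{eq:leibniz}, $\omega\mapsto\omega\cap\gamma_m$ is a chain map $N_m(U)\to\gC^{\ov p}_{n-*}(U;\cM\otimes\cO)$, and $\omega\mapsto(-1)^{|\omega|}\omega\cap\zeta_m$ is a homotopy between two consecutive such maps. Together they define a chain map $T(U)\to\gC^{\ov p}_{n-*}(U;\cM\otimes\cO)$, strictly natural in $U$. Theorem~\ref{thm:lurie} turns it into a morphism of $\bD(W)$.

Finally, write $\gamma_m=\alpha+\beta$ with $\alpha\in\gC^{\ov0}_n(U)$ and $\beta\in\gC^{\ov0}_n(X\setminus K_m(U))$. Then $\alpha$ represents $\Gamma_{K_m(U)}$ in $U$, and $\omega\cap\gamma_m=\omega\cap\alpha$ for $\omega\in N_m(U)$. So the induced map is $\cD_U$.
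\end{proof}

\subsection{The fundamental class}

If $X^{\reg}$ is an $R$-homology $n$-manifold, we take for $\cO$ the inverse of its orientation system $(o_x)$. There are then isomorphisms, natural in $\cM$,
\begin{equation}\label{eq:reg}
\bN_{\ov p}(\cM)|_{X^{\reg}}\cong\cM\cong\bC^{\ov p}(\cM\otimes\cO)|_{X^{\reg}}.
\end{equation}
In particular, $\gH_n^{\ov0}(X,X\setminus x;\cO)=R$ at each regular point $x$.

\begin{proposition}\label{prop:class}
Let $X$ be fibrant and $R$-forward tame, and suppose that each $X^s$ is an $R$-homology $s$-manifold. There is a unique compatible family $\Gamma$ with $\Gamma_{\{x\}}=1$ at every regular point.
\end{proposition}

\begin{proof}
The constant sheaf $R$ satisfies the support condition for $\ov0$. By Theorem~\ref{thm:deligne} and Lemma~\ref{lem:unique}, $H^0(W;\bC^{\ov0}(\cO))\cong H^0(W^{\reg};R)$ for every open $W$. For $W=X$, the class corresponding to $1$ restricts to the required classes $\Gamma_K$. Conversely, let $\Gamma'$ be such a family and let $W$ be a relatively compact open neighborhood of $K$. The restriction of $\Gamma'_{\ov W}$ to $W$ corresponds to $1$, so $\Gamma'_K=\Gamma_K$.
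\end{proof}

We call $\Gamma$ the \emph{fundamental class}. By uniqueness, it is the class of \cite{FM,CST} for an oriented pseudomanifold.

\subsection{The duality theorem}

\begin{theorem}\label{thm:dual}
Let $R$ be a commutative ring. Let $X$ be homotopically stratified or, more generally, fibrant and $R$-forward tame. Suppose that each $X^s$ is an $R$-homology $s$-manifold. Then the cap product with the fundamental class is an isomorphism
$$\cD_U\colon\crH^k_{\ov p,c}(U;\cM)\xrightarrow{\ \cong\ }\gH^{\ov p}_{n-k}(U;\cM\otimes\cO)$$
for every open set $U$, every perversity $\ov p$ and every coefficient system $\cM$.
\end{theorem}

By Proposition~\ref{prop:CS}, this applies to all paracompact CS sets. For an oriented pseudomanifold and $\cM=R$, it is \cite[Theorem B]{CST}.

\begin{proof}
Both sides commute with directed unions of open sets. So it suffices to show that the morphism of Proposition~\ref{prop:sheafmap} is invertible for every $W$.

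$\bullet$ \emph{Suppose that $X=X^{\reg}$.} By \eqref{eq:reg}, both stalks at $x\in W$ are $\cM_x$, in degree $0$. The map between them is induced by $T(W)/T(W\setminus x)\to C_{n-*}(W,W\setminus x;\cM\otimes\cO)$. Extend $\mu\in\cM_x$ to a flat section on a compact neighborhood $K\subset W$ of $x$, and then by zero to a $0$-cochain $\omega$. The cochain $\delta\omega$ vanishes on the simplices which miss the frontier of $K$. So, for large $m$, we have $\omega\in N_m(W)$ and $\delta\omega\in N_m(W\setminus x)$, and $\omega$ represents $\mu$. For large $m$, the chain $\omega\cap\gamma_m$ equals $\mu\otimes\gamma_m$ modulo simplices which miss $x$. The map on stalks is thus $\mu\mapsto\mu\otimes\Gamma_{\{x\}}$, which is bijective.

$\bullet$ \emph{General case.} By the first case, $\cD_U$ is an isomorphism for all open $U\subset W^{\reg}$. By Theorem~\ref{thm:lurie}, the morphism is invertible on $W^{\reg}$. By Theorem~\ref{thm:deligne} and Lemma~\ref{lem:unique}, it is invertible on $W$.
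\end{proof}

\subsection{Complementary perversities}

We deduce the counterpart of the duality of \cite{GS,Fr}.

\begin{corollary}\label{cor:pairing}
Let $R$ be a principal ideal domain and let $X$ be homotopically stratified, each $X^s$ being an $R$-homology $s$-manifold. Let $\ov p$ be finite, let $\cM$ have free stalks, and put $\cM^\vee=\Hom(\cM,R)$. Suppose that $\Ext^1_R(\gH_q^{\ov p}(J_x;\cM),R)=0$ at each singular point $x$, where $q$ is the value of $D\ov p$ on its stratum. Then
$$H^k\Hom(\gC^{\ov p}_*(X;\cM),R)\cong\crH^k_{D\ov p}(X;\cM^\vee).$$
If $X$ is compact, this module is isomorphic to $\gH^{D\ov p}_{n-k}(X;\cM^\vee\otimes\cO)$.
\end{corollary}

\begin{proof}
The complexes $\gC^{\ov p}_*(U)$ are free, so their duals form a homotopy sheaf $\bF$, whose restriction to $X^{\reg}$ is $\cM^\vee$. By \eqref{eq:decC}, $i^!\bF\in\bD^{\geq q+2}$.

In \eqref{eq:tri}, let $U$ run over the neighborhoods of $x\in S$. The third term has pro-trivial homology, by the proof of Proposition~\ref{prop:tame}. By Lemma~\ref{lem:system}(a) and local contractibility, the inverse system $\gH^{\ov p}_k(U)$ is therefore pro-isomorphic to $H_k(\tau_{\le q}A(x))$. The universal coefficient sequence and the hypothesis give $H^k(\bF)_x=0$ for $k>q$.

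So $\bF$ satisfies both conditions for $D\ov p$, and $\bF\cong\bN_{D\ov p}(\cM^\vee)$ by Theorem~\ref{thm:deligne} and Lemma~\ref{lem:unique}. The last assertion follows from Theorem~\ref{thm:dual}.
\end{proof}

\section{Spaces satisfying Poincar\'e duality. Theorem \ref{thm:converse}}\label{sec:conv}

\subsection{The criterion}

For infinite perversities, Theorem~\ref{thm:deligne} does not require the singular strata to be homology manifolds. We use this to determine their local homology.

\begin{theorem}\label{thm:converse}
Let $R$ have no idempotents other than $0$ and $1$, and let $X$ be a fibrant space with dense regular part.
\begin{enumerate}[\rm (a)]
\item If $X$ is $R$-forward tame and $X^{\reg}$ is an $R$-homology $n$-manifold, then every stratum $S$ is an $R$-homology manifold, of some dimension $d(S)$.
\item The space $X$ satisfies Poincar\'e duality over $R$ if and only if it is $R$-forward tame, $X^{\reg}$ is an $R$-homology $n$-manifold, and $d(S)$ is the level of $S$ for every stratum $S$.
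\end{enumerate}
\end{theorem}

We use Brown's finiteness criterion \cite{Bro}. Let $P$ be a nonnegatively graded chain complex of projective modules. If the functors $N\mapsto H^k\Hom(P,N)$ commute with direct limits and vanish for large $k$, then $P$ is \emph{perfect}, that is, equivalent to a bounded complex of finitely generated projective modules.

\begin{proof}
(a) Let $\ov p$ take only infinite values. By Theorem~\ref{thm:deligne} and Lemma~\ref{lem:unique}, \eqref{eq:reg} extends uniquely to an isomorphism $\bN_{\ov p}(\cM)\cong\bC^{\ov p}(\cM\otimes\cO)$, natural in $\cM$. Fix a level $s<n$ and $x\in S=X^s$, and take $\ov p=+\infty$ on $S$. By \eqref{eq:free} and \eqref{eq:tame}, the stalks at $x$ give
\begin{equation}\label{eq:linkdual}
\tN^*_{\ov p}(J_x;\cM)\simeq\omega_x\otimes^L\gC_*^{\ov p}(J_x;\cM\otimes\cO)\,[1-n].
\end{equation}
Consider the two complexes of projective modules
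$$P=C_*(J_x^{\reg};R),\qquad Q=\gC_*^{+\infty}(J_x;\cO).$$
The second consists of all the regular chains. Let $N$ be an $R$-module. We apply \eqref{eq:linkdual} twice.

First take $\ov p=+\infty$ on the singular levels above $s$, and $\cM=N$. The left-hand side is equivalent to $\Hom(P,N)$ by Corollary~\ref{cor:onto}(b), and the chain complex on the right is $Q\otimes N$.

Next take $\ov p=-\infty$ on these levels, and $\cM=N\otimes\cO^{-1}$. The allowable simplices of $J_x$ are those of its regular part, so the chain complex is $P\otimes N$. The cells which are not forbidden are those with all $\varepsilon_i=1$. There is one for each regular simplex $\rho$, and its boundary modulo forbidden cells corresponds to $\gd\rho$. So the left-hand side is $\Hom(Q,N)$.

In both cases the system $A$ for $N$ is the system for $R$ tensored with $N$, so one trivialization in Lemma~\ref{lem:system} serves for all $N$. We obtain, naturally in $N$,
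\begin{equation}\label{eq:PQ}
\begin{aligned}
\Hom(P,N)&\simeq\omega_x\otimes Q\otimes N\,[1-n],\\
\Hom(Q,N)&\simeq\omega_x\otimes P\otimes N\,[1-n].
\end{aligned}
\end{equation}
The cohomology of the right-hand sides commutes with direct limits and vanishes in degrees $\geq n$. So $P$ and $Q$ are perfect.

By \eqref{eq:tame} and Corollary~\ref{cor:onto}(b), $H^0(J_x^{\reg};R)=\varinjlim_{U\ni x} H^0(U^{\reg};R)$. This is nonzero by density. So $J_x^{\reg}$ is not empty, and $R$ is a direct summand of $P$. By \eqref{eq:PQ} with $N=R$, the complex $\omega_x$ is a direct summand of a shift of $\Hom(Q,R)$. Hence it is perfect too.

Let $\kappa$ be the residue field of a prime ideal of $R$. Let $a$, $b$ and $r$ be the total dimensions of the homology of $P\otimes\kappa$, $Q\otimes\kappa$ and $\omega_x\otimes\kappa$. They are finite, and $a\geq1$. Taking $N=R$ in \eqref{eq:PQ} and then the derived tensor product with $\kappa$ gives $a=rb$ and $b=ra$. So $r=1$. A perfect complex with this property at every prime is, locally on $\operatorname{Spec}R$, a shift of $R$. Since $\operatorname{Spec}R$ is connected, $\omega_x$ is an invertible module placed in a single degree.

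Finally, for the second choice of $\ov p$ and for $N=R$, we have $\omega_S\otimes^L P\simeq i^*\bN[n-1]$ near $x$. This object has locally constant cohomology, and so has its direct summand $\omega_S$. This proves (a).

\smallskip
(b) The conditions are sufficient by (a) and Theorem~\ref{thm:dual}. Conversely, suppose that duality holds for some pair $(\cO,\Gamma)$. By Proposition~\ref{prop:sheafmap} and Theorem~\ref{thm:lurie}, $\bN_{\ov p}(\cM)$ and $\bC^{\ov p}(\cM\otimes\cO)$ are locally isomorphic, for all $\ov p$ and $\cM$. On the regular part, with $\cM=R$, this says that $X^{\reg}$ is an $R$-homology $n$-manifold.

Fix a level $s<n$. If $\ov p=-\infty$ on it, then $i^*\bC=0$ by \eqref{eq:free}, so $i^*\bN=0$. If $\ov p=+\infty$ on it, then $i^!\bN=0$ by \eqref{eq:free}, so $i^!\bC=0$. As $\cM\otimes\cO$ is an arbitrary coefficient system, $X$ is $R$-forward tame. Thus (a) applies.

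Let $x$ be a point of level $s$ whose stratum has dimension $d$. Take $\cM=R$, and let $\ov p$ be equal to $p$ on $X^s$ and to $0$ elsewhere. By \eqref{eq:free},
$$H^0(\bN_{\ov p})_x\cong o_x\otimes H_{n-1-d}\big(\tau_{>n-s-2-p}A(x)\big),$$
and $A(x)$ does not depend on $p$. For $p=0$, the left-hand side is $\varinjlim H^0(U^{\reg};R)\neq0$. For $p=-1$, it vanishes by \eqref{eq:tame}. The homologies of the two truncations differ only in degree $n-1-s$. So $d=s$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Take $R=\Z$. This covers all rings, because the complexes depend only on the abelian groups underlying $\cM$. The space is $\Z$-forward tame by Proposition~\ref{prop:tame}, and the dimension of a homology manifold is its covering dimension. So (i) implies (ii) by Theorem~\ref{thm:converse}(a), (ii) implies (iii) by Theorem~\ref{thm:dual}, and (iii) implies (i) by Theorem~\ref{thm:converse}(b).
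\end{proof}

\subsection{Two examples}

Neither (T) nor (F) can be deleted from the Main Theorem, even for compact spaces with manifold strata. We use $R=\Q$ and $\ov p=\ov0$. Observe that $\gC_*^{\ov p}(X)$ splits as a sum, and $\tN^*_{\ov p}(X)$ as a product, over the components of $X^{\reg}$. Each term is the complex of the closure of the component.

\begin{example}
Let $X$ be the one-point compactification of $\N\times\R$, with $n=1$ and $X_0$ the added point. It is fibrant, since $X_0$ is a point. By Corollary~\ref{cor:onto}(b), $\crH^0_{\ov0}(X)=\prod_\N\Q$. The closure of each regular stratum is a circle, so $\gH_1^{\ov0}(X)=\bigoplus_\N\Q$ by Theorem~\ref{thm:dual} applied to these circles. The two groups are not isomorphic.
\end{example}

\begin{example}\label{ex:F}
Attach a sphere $S^2$ to a closed disc $D^2$ at a boundary point $w$. Put $n=2$, $X_1=\partial D^2$ and $X_0=\emptyset$. Condition (T) holds. Each regular point is the $\gd$-boundary of an allowable edge starting in $X_1$, so $\gH_0^{\ov0}(X)=0$.

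On the other hand, $\crH^2_{\ov0}(X)$ has as a factor the corresponding group of $S^2$ with the single singular point $w$. The blown-up complex of this sphere is unchanged if $w$ is given level $0$ instead of level $1$. By Theorem~\ref{thm:dual}, the factor is therefore $\Q$. So $\crH^2_{\ov0}(X)\not\cong\gH_0^{\ov0}(X)$.
\end{example}

\end{document}
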